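# The Demailly–El Goul Theorem by a Dimension Count

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This note gives a short proof of the theorem of Demailly and El Goul [DEG00] on entire curves in surfaces of general type, and of its application to surfaces in $\mathbb P^3$. An *entire curve* is a nonconstant holomorphic map $f:\mathbb C\to X$. By Brody [Bro78], a compact complex manifold is Kobayashi hyperbolic exactly when it has no entire curve. Kobayashi's conjecture predicts this for generic hypersurfaces of large degree.

Call a surface of degree $d$ in $\mathbb P^3$ *very generic* if it lies outside a suitable countable union of proper algebraic subsets of the parameter space. Such a surface was shown to be hyperbolic by McQuillan [McQ99] for $d\ge36$, by Demailly–El Goul for $d\ge21$, and by Păun [Pa08] for $d\ge18$. With computer calculations, Hou–Huynh–Merker–Xie [HHMX26] reached $17$ and Cui–Hou–Liu–Xie [CHLX26] reached $15$. Xie–Zhao [XZ26] showed how to pass to a Zariski open set of surfaces. A recent preprint of Guo–Hou–Xie [GHX26] announces the Green–Griffiths–Lang conjecture for all surfaces of general type, and hyperbolicity for $d\ge5$, by a long study of the dynamics of foliations. None of these results is used below.

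We first fix some terminology. Let $X$ be a nonsingular projective surface with cotangent bundle $\Omega$, canonical bundle $K$ and Chern classes $c_1,c_2$. For a germ of curve $f=(f_1,f_2)$ in local coordinates, put
$$\xi_1=f_1',\qquad \xi_2=f_2',\qquad W=f_1'f_2''-f_2'f_1''.$$
Demailly's bundle $E_m=E_{2,m}$ of invariant 2-jet differentials of weight $m$ has as local basis the monomials $\xi_1^a\xi_2^bW^j$ with $a+b+3j=m$. Those with $j=0$ span $E_{1,m}=S^m\Omega$. By a *differential* we mean a global section of $E_m\otimes L$, for some $m\ge 0$ and some line bundle $L$. Differentials can be multiplied, so one can speak of divisibility among them.

An *algebraic multi-foliation* is given by a section $\omega$ of $S^n\Omega\otimes L$, $n\ge1$, which has finitely many zeros and has $n$ distinct linear factors at a general point. An entire curve $f$ is a *leaf* if $\omega(f)\equiv0$, that is, if its tangent lift lies in the surface $\{\omega=0\}\subset P(T_X)$.

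**Definition ([DEG00]).** For $X$ of general type and $k=1,2$, the *threshold* $\theta_k$ is the infimum of $\tau/m$ over all $m\ge1$ and $\tau\in\mathbb Q$ for which $\tau K$ is integral and $H^0(X,E_{k,m}\otimes\mathcal O(\tau K))\neq0$.

**Main Theorem (Demailly–El Goul).** *On a nonsingular surface $X$ of general type, all entire curves are leaves of an algebraic multi-foliation if $\theta_1<0$. The same holds if*

(a) *$\theta_1\ge0$ and $\theta_2<0$,*

(b) *$\operatorname{Pic}(X)=\mathbb Z$, and*

(c) *$c_1^2/c_2>9/(13+12\theta_2)$.*

Under (b), let $H$ be the ample generator of $\operatorname{Pic}(X)$ and write $E_m(k)=E_m\otimes\mathcal O(kH)$. A section of $E_m(-t)$ with $t\ge1$ will be called a *negative* differential. Entire curves are annihilated by all negative differentials, and the difficulty is to find two independent equations.

In [DEG00], the first equation defines a divisor $Z$ in the four-dimensional Semple bundle. Following Miyaoka [Mi83], the second is constructed on $Z$ only. This requires the relative cones and intersection ring of the Semple bundle, Riemann–Roch on the possibly singular threefold $Z$, and an extension of the vanishing theorem for entire curves to sections on $Z$. The proofs in [Pa08], [HHMX26] and [CHLX26] retain this step.

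Our strategy is to stay on $X$ and count. If one differential $P$ divides all negative differentials, then those which vanish on a curve $C$ are obtained from ones of lower weight by multiplying by a power of $P$. Restriction to $C$ therefore bounds the growth of their number, with the following result.

**Proposition 1.** *Let $X$ be of general type with $\operatorname{Pic}(X)=\mathbb ZH$. If a nonzero $P\in H^0(X,E_m(-t))$, $t\ge1$, divides every negative differential, then*
$$13c_1^2-9c_2\le 12\,\frac tm\,K\cdot H .$$

The Main Theorem follows at once, and both equations are now global on $X$. The one standard tool that we add to those of [DEG00] is the Mehta–Ramanathan restriction theorem. Estimating sections by restriction to an ample divisor is a familiar device (see [Laz04, Theorem 2.2.15]); to our knowledge, its use in place of the argument on $Z$ is new.

For surfaces in $\mathbb P^3$, it remains to bound $t/m$ for a common factor. No lower bound for $\theta_2$ is needed, so the discriminants, proportionality lemma and meromorphic connections of [DEG00] can be dispensed with.

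**Proposition 2.** *Let $X\subset\mathbb P^3$ be very generic of degree $d\ge5$. If $P\in H^0(X,E_m(-t))$, $t\ge1$, involves $W$ and divides every negative differential, then $t\le3$.*

This is a form of the independence theorem for vector fields of pole order three, due to Păun [Pa08] for $m\le5$ and to Cui–Hou–Liu–Xie [CHLX26] for all $m$. The method is Siu's [Siu04], after Clemens [Cl86] and Voisin [Voi96]. We give a complete proof with the same vector fields. It uses one explicit family of projective transformations and needs none of the $\mathfrak{sl}_2$ representation theory of [CHLX26].

As in [DEG00], McQuillan's theorem on foliations and the absence of rational and elliptic curves then give hyperbolicity.

**Corollary.** *For $d\ge18$, and in particular for $d\ge21$, a very generic surface of degree $d$ in $\mathbb P^3$ is Kobayashi hyperbolic.*

A final remark obtains $d=17$ without a computer. Complements of plane curves are not treated here.

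## 1. Jet differentials of order 2

Under a change of coordinates, $(\xi_1,\xi_2)$ transforms linearly, while $W$ is multiplied by the Jacobian determinant and acquires an additional cubic form in $\xi_1,\xi_2$. So the degree in $W$ is intrinsic. It filters $E_m$ with quotients
$$\operatorname{Gr}_{m,j}=S^{m-3j}\Omega\otimes K^{j},\qquad 0\le j\le m/3$$
(see [Dem97]). We use the vanishing theorem for entire curves in its usual form.

**1.1. Theorem ([GG80], [SY97], [Dem97, Corollary 7.9]).** *If $A$ is ample and $P\in H^0(X,E_m\otimes A^{-1})$, then $P(f)\equiv0$ for every entire curve $f$.*

Take two algebraically independent rational functions as coordinates on a Zariski open set. The rational sections of $\bigoplus E_m$ then form the graded factorial ring
$$R=\mathbb C(X)[\xi_1,\xi_2,W].$$
After a rational trivialization of $L$, a differential becomes a homogeneous element of $R$. We call a differential *prime* if it is irreducible in $R$ and vanishes at only finitely many points of $X$.

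**1.2. Lemma.** *Every nonzero differential is a product $sP_1\cdots P_r$, where $s$ is a holomorphic section of a line bundle and the $P_i$ are prime. If a prime differential divides a differential $Q$ in $R$, the quotient is a differential.*

*Proof.* This is Gauss's lemma. A nonzero rational section $Q$ of a vector bundle has a divisor $\operatorname{div}Q$, whose multiplicity along a curve is the least order of the coefficients of $Q$. The section is holomorphic exactly when $\operatorname{div}Q\ge0$, and twisting by $\mathcal O(-\operatorname{div}Q)$ makes it holomorphic with finitely many zeros. Since the fibres of $\bigoplus E_m$ are integral domains, $\operatorname{div}(QQ')=\operatorname{div}Q+\operatorname{div}Q'$. Both assertions now follow by factoring in $R$, where factors of homogeneous elements are homogeneous. ∎

**1.3. Lemma.** *In each of the following cases, the entire curves satisfying the given equations are leaves of a single algebraic multi-foliation:*

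(a) *$\omega(f)\equiv0$, where $\omega$ is a nonzero differential not involving $W$;*

(b) *$P(f)\equiv Q(f)\equiv0$, where $P$ is prime and does not divide $Q$.*

*Proof.* (a) Write $\omega=sP_1\cdots P_r$. Choose a nonconstant rational function $\varphi$ vanishing along every component of $\{s=0\}$, and let $P_0$ be the prime differential proportional to $d\varphi$. Near a general point of such a component, $\varphi=y^a$ for a local coordinate $y$, so $P_0$ is a multiple of $dy$. Hence $s\circ f\equiv0$ implies $P_0(f)\equiv0$. Every solution is therefore annihilated by one of $P_0,\dots,P_r$. Their product, with repetitions omitted, defines the multi-foliation.

(b) By Lemma 1.2, $P$ and $Q$ are coprime in $R$, hence in $\mathbb C(X)(\xi_1,\xi_2)[W]$. Clearing denominators in a Bézout identity and taking a homogeneous component, we get
$$0\ne\omega=B_1P+B_2Q\in\mathbb C(X)[\xi_1,\xi_2],\qquad B_1,B_2\in R.$$
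Let $\Gamma$ be a curve outside which the coordinates and trivializations are valid and $B_1,B_2$ have no poles. Multiplying $\omega$ by a high power of the canonical section of $\mathcal O(\Gamma)$ gives a differential vanishing along $\Gamma$. It annihilates every common solution of $P$ and $Q$, whether or not that solution lies in $\Gamma$. Now apply (a). ∎

## 2. Common factors of negative differentials

In this section $X$ is of general type and $\operatorname{Pic}(X)=\mathbb ZH$. Thus $K=\kappa H$ with $\kappa>0$.

**2.1. Theorem (Bogomolov, Mehta–Ramanathan).** *For all sufficiently large and divisible $r$, a general curve $C\in|rH|$ is smooth and $\Omega|_C$ is semistable.*

This combines the $K$-semistability of $\Omega$ [Bo79] with the restriction theorem for semistable sheaves ([MR82], [HL10, Theorem 7.2.1]).

Fix such an $r$ and such a curve $C$. Symmetric powers preserve semistability in characteristic zero [HL10, §3.2]. So $\operatorname{Gr}_{N,j}|_C$ is semistable, and its slope satisfies
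$$\frac N3\,K\cdot C\ \le\ \mu\big(\operatorname{Gr}_{N,j}|_C\big)=\frac{N-j}2\,K\cdot C\ \le\ \frac N2\,K\cdot C.\tag{$\dagger$}$$

Part (b) of the next lemma is Demailly's estimate [Dem97].

**2.2. Lemma.** *As $N\to\infty$,*

(a) $\ h^0\big(C,E_N(-1)|_C\big)=\dfrac{2}{27}\,(K\cdot C)\,N^3+O(N^2)$;

(b) $\ h^0\big(X,E_N(-1)\big)\ge\dfrac{13c_1^2-9c_2}{648}\,N^4-O(N^3)$.

*Proof.* A semistable bundle of negative slope has no nonzero section. By $(\dagger)$ and Serre duality, $H^1(C,\operatorname{Gr}_{N,j}(-1)|_C)=0$ for large $N$ and all $j$. For the same reason, a section of $\operatorname{Gr}_{N,j}^*\otimes K(1)$ vanishes on a general curve of $|rH|$, hence on $X$. This gives $H^2(X,\operatorname{Gr}_{N,j}(-1))=0$. Both vanishings pass to $E_N(-1)$ through the filtration, so it suffices to compute Euler characteristics.

On $C$, the bundle $E_N$ has rank $O(N^2)$ and degree
$$\sum_j(N-3j+1)\frac{N-j}2\,K\cdot C=(K\cdot C)\,N^3\int_0^{1/3}\frac{(1-3u)(1-u)}2\,du+O(N^2).$$
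The integral equals $2/27$, which proves (a).

On $X$, Riemann–Roch gives $\chi(E_N(-1))=\operatorname{ch}_2(E_N)+O(N^3)$. Put $p=N-3j$. The Chern roots of $\operatorname{Gr}_{N,j}$ are $\frac{N-j}2K+(i-\frac p2)\delta$ for $0\le i\le p$, where $\delta$ is the difference of the Chern roots of $\Omega$ and $\delta^2=c_1^2-4c_2$. Summing half their squares, we find
$$\operatorname{ch}_2(E_N)=N^4\int_0^{1/3}\left(\frac{(1-3u)(1-u)^2}{8}\,c_1^2+\frac{(1-3u)^3}{24}\,\delta^2\right)du+O(N^3).$$
The integral equals $(43c_1^2+9\delta^2)/2592=(13c_1^2-9c_2)/648$, which proves (b). ∎

**Proof of Proposition 1.** Put $h(N)=h^0(X,E_N(-1))$. Take $C$ as in Theorem 2.1, with $r=nt$ a multiple of $t$. By hypothesis, multiplication by $P$ is an isomorphism
$$H^0\big(X,E_{N-m}(t-s)\big)\xrightarrow{\ \sim\ }H^0\big(X,E_N(-s)\big)\qquad(s\ge1,\ N\ge m).$$
Applying it $n$ times gives $h^0(X,E_N(-1-nt))=h(N-nm)$ for $N\ge nm$. The exact sequence
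$$0\to E_N(-1-nt)\to E_N(-1)\to E_N(-1)|_C\to0$$
and Lemma 2.2(a) therefore yield
$$h(N)-h(N-nm)\le\frac2{27}\,nt\,(K\cdot H)\,N^3+O(N^2).$$
Add these inequalities for the weights $N,\ N-nm,\ N-2nm,\dots$. The cubes of these weights sum to $N^4/(4nm)+O(N^3)$, so
$$h(N)\le\frac{t}{54\,m}\,(K\cdot H)\,N^4+O(N^3).$$
Comparison with Lemma 2.2(b) proves the proposition, since $648/54=12$. ∎

## 3. Proof of the Main Theorem

If $\theta_1<0$, there is a nonzero section $\omega$ of $S^m\Omega\otimes L^{-1}$ with $L$ big. Let $A$ be ample. By Kodaira's lemma, $L^n\otimes A^{-1}$ has a nonzero section $s$ for some $n\ge1$. Theorem 1.1 and Lemma 1.3(a), applied to $s\omega^n$, give the conclusion.

Now assume (a), (b), (c). Both denominators in (c) are positive. Indeed, $c_2>0$ on every surface of general type [BHPV04, Chapter VII]. Also $\theta_2\ge-1/2$ by $(\dagger)$, because a nonzero section of $E_m\otimes\mathcal O(\tau K)$ gives a nonzero section of one of its graded pieces on a general $C$. Thus (c) says that
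$$13c_1^2-9c_2>-12\,\theta_2\,c_1^2.$$

Since $\theta_2<0$, there is a nonzero negative differential. Factor it as in Lemma 1.2. The factor $s$ has nonnegative twist, so some prime factor $P$ is a section of $E_m(-t)$ with $t\ge1$. By definition $\theta_2\le-t/(\kappa m)$, whence
$$12\,\frac tm\,K\cdot H=12\,\frac t{\kappa m}\,c_1^2\le-12\,\theta_2\,c_1^2<13c_1^2-9c_2.$$
By Proposition 1, some negative differential $Q$ is not divisible by $P$. Theorem 1.1 shows that $P$ and $Q$ annihilate every entire curve, and Lemma 1.3(b) completes the proof. ∎

## 4. Variation of 2-jet differentials with the surface

Let $V$ be the space of forms of degree $d\ge5$ in $w_0,\dots,w_3$, and write $X_F=\{F=0\}$. Fix $m$ and $k$. Among the $F$ defining smooth surfaces, those which minimize $h^0(X_F,E_m(k))$ form a dense Zariski open set $U_{m,k}$. For $F\in U_{m,k}$, Grauert's theorem extends every section $P$ of $E_m(k)$ on $X_F$ to sections $P_G$ on $X_G$, depending holomorphically on $G$ near $F$ [Ha77, III.12.8–9].

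For $x\in X=X_F$, let $M_x\subset V$ be the space of forms vanishing to order at least $3$ at the point $x$ of $\mathbb P^3$. These spaces form a vector bundle $M$ on $X$.

**4.1. Lemma.** *Suppose that $F\in U_{m,k}$ and $H^0(X,E_m(k))=\mathbb CP$, where $P$ involves $W$. Then there is a bundle morphism $D:M\to E_m(k)$ such that $D_x(M_x)\not\subset\mathbb C\,P(x)$ for general $x\in X$.*

*Proof.* The surfaces $X_G$ with $G\in F+M_x$ all have the same 2-jets of curves at $x$. So $G\mapsto P_G(x)$ maps a neighbourhood of $F$ in $F+M_x$ to the fixed vector space $E_m(k)_x$. Let $D_x$ be its differential at $F$.

Locally, two affine coordinates $y=(y_1,y_2)$ serve as coordinates on all nearby $X_G$, and $P_G$ has holomorphic coefficients $a(G,y)$. Then $D_x(g)$ is obtained by differentiating these coefficients in the direction $g$, with $y$ fixed. Hence $D$ is holomorphic.

Choose $x$ such that $P(x)$ involves $W$ and the second fundamental form of $X$ at $x$ is nonzero. A general point will do, since $X$ is not a plane. In suitable coordinates $x=[1:0:0:0]$ and
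$$F\equiv w_0^{d-1}w_3+w_0^{d-2}q(w_1,w_2,w_3)\pmod{M_x},$$
where $q$ is quadratic and $q(w_1,w_2,0)\ne0$. Define a linear form $\lambda_\varepsilon(w_1,w_2,w_3)$ and a linear automorphism $\gamma_\varepsilon$ by
$$(d-1)\,w_3\lambda_\varepsilon=q(w_1,w_2+\varepsilon w_3,w_3)-q(w_1,w_2,w_3),$$
$$\gamma_\varepsilon(w)=(w_0-\lambda_\varepsilon,\ w_1,\ w_2+\varepsilon w_3,\ w_3).$$
Substitution shows that $F\circ\gamma_\varepsilon\in F+M_x$. Since $\gamma_\varepsilon$ maps $X_{F\circ\gamma_\varepsilon}$ isomorphically onto $X$, and $P$ is unique up to a scalar,
$$P_{F\circ\gamma_\varepsilon}=c(\varepsilon)\,\gamma_\varepsilon^*P,\tag{$\dagger\dagger$}$$
with $c$ holomorphic near $0$ and $c(0)=1$.

In the chart $w_0=1$, a germ $f=(f_1,f_2,f_3)$ through $x$ on any of these surfaces satisfies $f_3'=0$ and $f_3''=-2q(\xi_1,\xi_2,0)$ at the origin. Its image is
$$\gamma_\varepsilon\circ f=\frac{(f_1,\ f_2+\varepsilon f_3,\ f_3)}{1-\lambda_\varepsilon(f)}.$$
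At the origin, the denominator only adds a multiple of $f'$ to the second derivative, which does not affect $W$. So $\gamma_\varepsilon$ fixes $\xi_1,\xi_2$ and replaces $W$ by $W-2\varepsilon\,\xi_1q(\xi_1,\xi_2,0)$.

Put $g=\frac d{d\varepsilon}(F\circ\gamma_\varepsilon)|_{\varepsilon=0}\in M_x$. Differentiating $(\dagger\dagger)$ at $x$ gives
$$D_x(g)=c'(0)\,P(x)-2\,\xi_1\,q(\xi_1,\xi_2,0)\,\frac{\partial P(x)}{\partial W}.$$
The last term is nonzero and has smaller degree in $W$ than $P(x)$. Hence $D_x(g)\notin\mathbb C\,P(x)$. ∎

**Proof of Proposition 2.** We may assume that $F$ lies in all the sets $U_{m,k}$ and, by the Noether–Lefschetz theorem, that $\mathcal O_X(1)$ generates $\operatorname{Pic}(X)$. Since $P$ divides every section of $E_m(-t)$, we have $H^0(X,E_m(-t))=\mathbb CP$. Thus Lemma 4.1 applies.

Let $z_i\in H^0(X,\mathcal O(1))$ be the homogeneous coordinates of the point $x$. The linear forms $\ell_{ij}=z_iw_j-z_jw_i$ generate its homogeneous ideal. So $M(3)$ is generated by the global sections
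$$g=\ell_{i_1j_1}\ell_{i_2j_2}\ell_{i_3j_3}\,w^\alpha,\qquad|\alpha|=d-3.$$
By Lemma 4.1, one of the differentials $D(g)\in H^0(X,E_m(3-t))$ is not divisible by $P$. It cannot be negative, so $t\le3$. ∎

## 5. Proof of the Corollary

**5.1. Theorem (McQuillan [McQ98]).** *An entire curve tangent to a possibly singular algebraic foliation on a nonsingular projective surface of general type is not Zariski dense.*

The same follows for multi-foliations. A Zariski dense leaf would lift to a desingularization of a component of $\{\omega=0\}\subset P(T_X)$ dominating $X$. That surface is of general type, and the lift is Zariski dense and tangent to its tautological foliation.

Let $X\subset\mathbb P^3$ be very generic of degree $d\ge18$. Its Picard group is generated by the hyperplane class $H$, and it contains no curve of geometric genus $0$ or $1$ ([Cl86], [Xu94]). From $c_1^2=d(d-4)^2$ and $c_2=d(d^2-4d+6)$ we get
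$$13c_1^2-9c_2=d(4d^2-68d+154)>12\,d(d-4)=12\,K\cdot H,$$
because $4d^2-80d+202>0$ for $d\ge18$. By Lemmas 2.2(b) and 1.2, there is a prime negative differential $P\in H^0(X,E_m(-t))$.

Suppose that $P$ involves $W$ and divides every negative differential. Then $m\ge3$, and $t\le3$ by Proposition 2. So $t/m\le1$, and Proposition 1 contradicts the displayed inequality.

Hence either $P$ does not involve $W$, or it fails to divide some negative differential. By Theorem 1.1 and Lemma 1.3, every entire curve is a leaf of a multi-foliation. By Theorem 5.1 it lies in an algebraic curve, whose geometric genus must be $0$ or $1$. There is no such curve, so $X$ is hyperbolic. ∎

**5.2. Remark (degree 17).** For prime $P$, the bound in Proposition 2 improves to $t\le2$. The idea of attaching a line to a functional on $M_x$ is borrowed from work on algebraic hyperbolicity, notably the scroll argument of Coskun–Riedl [CR19].

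Suppose $t=3$. Write the section $g$ found in the proof of Proposition 2 as $\ell_{i_1j_1}b$, and put $Q_{ij}=D(\ell_{ij}b)\in H^0(X,E_m)$ for all $i,j$. Fix a point $x=[z]$ and numerical values of $\xi_1,\xi_2,W$. Then $\ell\mapsto D_x(\ell b)$ is a linear functional on the linear forms vanishing at $z$. It is evaluation at some $v\in\mathbb C^4$, so $Q_{ij}$ takes the value $z_iv_j-z_jv_i$.

For a nonzero linear form $\varphi=\sum\varphi_iw_i$, the differential
$$T_\varphi=F\Big(\sum_i\varphi_iQ_{i0},\ \dots,\ \sum_i\varphi_iQ_{i3}\Big)\in H^0(X,E_{dm})$$
therefore takes the value $F(\varphi(z)v-\varphi(v)z)$. It vanishes along the hyperplane section $\varphi(z)=0$, which is reduced because $H$ generates $\operatorname{Pic}(X)$. Thus $T_\varphi/\varphi(z)$ is a negative differential, and $P$ divides $T_\varphi$.

Since $P$ is prime and does not divide $Q_{i_1j_1}$, the Nullstellensatz lets us choose $x,\xi_1,\xi_2,W$ with $P=0$ and $Q_{i_1j_1}\ne0$. Then $z$ and $v$ are independent, and $F(\varphi(z)v-\varphi(v)z)=0$ for all $\varphi$. So $X$ contains a line, which is impossible when $\operatorname{Pic}(X)=\mathbb ZH$. This proves $t\le2$.

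For $d=17$, Proposition 1 with $t/m\le2/3$ would give $154\le104$. The proof of the Corollary therefore applies in this degree too, and recovers the bound of [HHMX26].
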